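\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{as}[thm]{Assumption}

\newcommand{\Coop}{\check{\mathcal O}}
\newcommand{\cg}{\check\gamma}
\newcommand{\B}{\mathscr B}
\newcommand{\Hp}{\mathscr H}
\newcommand{\Sy}{\mathbb S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\odo}{\otimes\dots\otimes}

\begin{document}

\title[Hopf algebras from co--operads by descent]
{Bi-- and Hopf algebras from co--operads with multiplication:\\
a short proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'alvez--Carrillo, Kaufmann and Tonks showed that a co--operad with
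multiplication determines a bi--algebra, and that a natural quotient of it
is a Hopf algebra when the unary part is connected. We give a short proof.
The multiplication map presents the bi--algebra as a quotient of the tensor
algebra on the same co--operad. Co--associativity is therefore inherited,
and one argument about words supplies the antipode in the free, the general
and the symmetric case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many co--products are obtained by cutting an object into one outer piece and
several inner pieces, and then multiplying the inner pieces. Those of
Goncharov \cite{Gon}, Connes--Kreimer \cite{CK} and Baues \cite{Baues} are
of this kind. G\'alvez--Carrillo, Kaufmann and Tonks \cite{GKT} identified
the common structure as a co--operad with multiplication. Their main theorem
says that this structure always gives a bi--algebra. If there is a co--unit
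and the unary part is connected, then setting one group--like element equal
to $1$ gives a co--nilpotent Hopf algebra.

They prove co--associativity by a term by term calculation, in which the
co--composition is moved past an iterated product and two nested partitions
are matched. The tensor algebra $T\Coop$ on a co--operad $\Coop$ is treated
as a special case, after a second co--operad structure has been built on it.

We reverse this relationship: \emph{the general case is a quotient of the
free one}. If $\Coop$ has a multiplication, forget it, form $T\Coop$, and
let $p:T\Coop\to\unit\oplus\Coop$ multiply out words. This map intertwines
the two co--products, because two algebra maps that agree on generators are
equal. That proves the bi--algebra theorem. Neither the calculation nor the
second co--operad is needed.

It follows that all the Hopf algebras in question are quotients of free
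algebras, so co--nilpotence has to be checked only once, on words. The check
uses a single fact: an element is co--nilpotent as soon as each term of its
co--product has one co--nilpotent factor. The assumption in \cite{GKT} that
tensor products preserve kernels is not used.

The free bi--algebra itself is older than \cite{GKT}. It appears in the work
of van der Laan \cite{vdL} and van der Laan--Moerdijk \cite{vdLM}, who also
credit Frabetti. They obtain an antipode when $\Coop(1)$ is the ground
field. Our Proposition~\ref{freeprop} is their argument. It is also
mentioned in \cite[Remark 2.35]{GKT}, where it is set aside in order to
prepare for general multiplications. The point of this note is that it
already covers them; we know of no earlier proof along these lines. For the
antipode, the induction on arity is taken from \cite[Theorem 2.52]{GKT}, the
criterion just quoted is a form of Sweedler's wedge construction
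\cite[Chapter IX]{Sweedler}, and the geometric series is Takeuchi's
\cite{Takeuchi}. Other approaches build more general theories, using Feynman
categories \cite{GKT2}, groupoids \cite{KW} or pathlike co--algebras
\cite{KM}. No result from any of these works is assumed below.

The note is organized as follows. In \S\ref{prefacepar} we give the
definitions and state the result, Theorem~\ref{mainthm}. Its bi--algebra
part is proved in \S\ref{bialgpar}, where the main step is
Proposition~\ref{descentprop}. Its Hopf part is proved in \S\ref{hopfpar}.
In \S\ref{varpar} we apply the same arguments to symmetric co--operads and
to the examples.

\subsection*{Notation}
We write $TV$ and $SV$ for the unital tensor and symmetric algebras on $V$,
and $\bar TV=\bigoplus_{k\geq1}V^{\otimes k}$. Their monomials are called
words. A bi--algebra is an associative algebra with a co--associative,
multiplicative co--product. Units and co--units are mentioned when present,
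and the co--unit of a bi--algebra is required to be an algebra map. Algebra
maps between unital algebras are unital. For sub--objects $X,Y$ of $C$, the
image of $X\otimes Y$ in $C\otimes C$ is again denoted by $X\otimes Y$.

\section{Preface: the definitions and the theorem}
\label{prefacepar}

In this section, we recall the definitions of \cite{GKT}, write each axiom
as one equation, and state the theorem.

\begin{as}
\label{catas}
We work in an Abelian symmetric monoidal category with unit $\unit$ and with
direct sums, over which $\otimes$ distributes. Some notions in \cite{GKT}
are defined using elements or quotients: local finiteness in the presence of
arity zero, connectedness, the Hopf quotient and coinvariants. Where these
occur, we take $\otimes$ to be right exact and directed colimits to exist
and be exact.
\end{as}

This holds for modules, graded modules and complexes over any commutative
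ring, hence in all the linear categories listed in \cite{GKT}.

\subsection{Co--operads}
A non--$\Sigma$ co--operad consists of objects $\Coop(n)$, $n\geq 0$, and a
map
\[
\cg_{n_1,\dots,n_k}:\Coop(n_1+\dots+n_k)\to
\Coop(k)\otimes\Coop(n_1)\odo\Coop(n_k)
\]
for each list $(n_1,\dots,n_k)$. We call $n$ the arity. The empty list is
allowed, and contributes only if $\Coop(0)\neq0$. The axiom is that for
lists $\mathbf m^1,\dots,\mathbf m^k$ with lengths $l_i$ and sums $n_i$,
\begin{equation}
\label{axiomeq}
(\cg_{l_1,\dots,l_k}\otimes\id)\,\cg_{\mathbf m^1,\dots,\mathbf m^k}
=(\id\otimes\cg_{\mathbf m^1}\odo\cg_{\mathbf m^k})\,\cg_{n_1,\dots,n_k}
\end{equation}
after reordering the tensor factors.

Put $\Coop=\bigoplus_n\Coop(n)$. All co--operads are assumed \emph{locally
finite}, that is, the structure maps add up to a map
\[
\cg:\Coop\to\Coop\otimes T\Coop .
\]
This is automatic if $\Coop(0)=0$. We write $\cg^{(k)}$ for the component of
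$\cg$ in $\Coop(k)\otimes\Coop^{\otimes k}$. Let
\[
D:T\Coop\to T\Coop\otimes T\Coop
\]
be the algebra map extending $\cg$. The axiom then reads
\begin{equation}
\label{coasseq}
(\cg\otimes\id)\,\cg=(\id\otimes D)\,\cg .
\end{equation}
This is only a change of notation. The map $D$ applies $\cg$ to each letter
and collects the left factors, so both sides of \eqref{coasseq} land in the
summands
\[
\Coop(k)\otimes\bigl(\Coop(l_1)\odo\Coop(l_k)\bigr)\otimes
\bigl(\Coop(m_1)\odo\Coop(m_l)\bigr)
\]
with $l=\sum l_i$. Cut $(m_1,\dots,m_l)$ into consecutive lists
$\mathbf m^i$ of lengths $l_i$. The two components in this summand are then
the two sides of \eqref{axiomeq}.

A \emph{co--operadic co--unit} is a map $\Coop\to\unit$, zero outside
$\Coop(1)$, whose extension to an algebra map $\eps:T\Coop\to\unit$
satisfies
\begin{equation}
\label{couniteq}
(\eps\otimes\id)\,\cg=\id_{\Coop}=(\id\otimes\eps)\,\cg .
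\end{equation}

\subsection{Co--operads with multiplication}
A \emph{multiplication} on $\Coop$ is an associative product $\mu$, additive
in arity, such that
\begin{equation}
\label{multeq}
\cg(ab)=\cg(a)\,\cg(b)\qquad\text{in }\Coop\otimes T\Coop .
\end{equation}
Here the first factor is multiplied by $\mu$ and the second by
concatenation. This is the compatibility relation of
\cite[Definition 3.1]{GKT}, in the assembled form given there.

\subsection{Connectedness and co--nilpotence}
\label{connpar}
Let $(C,\Delta,\eps)$ be a co--unital co--algebra with a group--like element
$g$, so that $\Delta g=g\otimes g$ and $\eps(g)=1$. Following Quillen
\cite{Quillen}, let $F_0$ be the span of $g$ and
\begin{equation}
\label{quilleneq}
F_r=\{x:\ \Delta x-x\otimes g-g\otimes x\in F_{r-1}\otimes F_{r-1}\}.
\end{equation}
These sub--objects increase with $r$, and $C$ is \emph{connected} if they
exhaust it.

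Put $\pi=\id-g\eps$ and $\pi_m=\pi^{\otimes m}\Delta^{m-1}:C\to C^{\otimes
m}$ for $m\geq1$, where $\Delta^{m-1}$ is the iterated co--product. Since
$\pi_2(g)=0$, we have $\pi_{m+1}=(\pi_2\otimes\id)\pi_m$. Hence the kernels
$N_m=\ker\pi_m$ increase with $m$. Their union $N$ contains $g$, and $C$ is
\emph{co--nilpotent} if $N=C$.

\subsection{The theorem}
The following statement combines Theorems 2.42, 2.52, 3.2 and 3.29 of
\cite{GKT}.

\begin{thm}
\label{mainthm}
Let $\Coop$ be a locally finite non--$\Sigma$ co--operad.
\begin{enumerate}
\item $\B'=T\Coop$ is a unital bi--algebra with co--product $D$. It is
graded by giving $\Coop(n)$ weight $n-1$. It has a co--unit if and only if
$\Coop$ has a co--operadic co--unit.
\item If $\Coop$ has a multiplication, then $\B'=\unit\oplus\Coop$ is a
unital bi--algebra, with co--product given on $\Coop$ by
\[
\Delta=\sum_k(\id\otimes\mu^{k-1})\,\cg^{(k)} .
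\]
Here $\mu^{k-1}$ is the product of $k$ factors, the empty product being $1$.
\item Let $\Coop(0)=0$ and let $\B'$ be as in {\rm(1)} or {\rm(2)}. Suppose
that $\B'$ has a co--unit, and that the co--algebra $\Coop(1)$ is connected
with respect to a group--like element $|$. Then $\Hp=\B'/(1-|)$ is a
co--nilpotent bi--algebra and has a unique antipode.
\end{enumerate}
The constructions {\rm(1)} and {\rm(2)} are functorial. If $\cg^{(0)}=0$, in
particular if $\Coop(0)=0$, they restrict to non--unital bi--algebras
$\B=\bar T\Coop$ and $\B=\Coop$ respectively.
\end{thm}

The restriction to positive arities in (3) is the one under which $\B'$, and
hence $\Hp$, is formed in \cite[\S\S2.4.2, 3.3.1]{GKT}; see also
Remark~\ref{zerormk}. Co--units of $\B$ and of $\B'$ correspond by setting
$\eps(1)=1$. The versions for operads are the special case of a dual
co--operad, and are contravariant.

\section{Bi--algebras from co--operads}
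\label{bialgpar}

In this section, we prove parts (1) and (2). The only tool is that an
algebra map out of $T\Coop$ is determined by its restriction to $\Coop$.

\subsection{The free case}

\begin{prop}
\label{freeprop}
$D$ is co--associative and preserves weight.
\end{prop}

\begin{proof}
The algebra maps $(D\otimes\id)D$ and $(\id\otimes D)D$ agree on $\Coop$ by
\eqref{coasseq}. Weight is preserved on generators, since
$(k-1)+\sum_i(n_i-1)=\sum_i n_i-1$.
\end{proof}

\subsection{From the free case to the general case}
Suppose that $\Coop$ has a multiplication, and let $\B'=\unit\oplus\Coop$ be
the algebra obtained by adjoining a unit. Let
\[
p:T\Coop\to\B'
\]
be the algebra map which is the identity on $\Coop$. It is a split
epimorphism and equals $\mu^{k-1}$ on $\Coop^{\otimes k}$. The co--product
in part (2) is thus $\Delta=(\id\otimes p)\cg$ on $\Coop$, together with
$\Delta(1)=1\otimes1$.

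\begin{prop}
\label{descentprop}
$\Delta$ is a co--associative algebra map, and
\begin{equation}
\label{descenteq}
\Delta\,p=(p\otimes p)\,D .
\end{equation}
\end{prop}

\begin{proof}
Both $\cg$ and $\id\otimes p$ are multiplicative, the first by
\eqref{multeq}. Hence $\Delta$ is an algebra map. The two sides of
\eqref{descenteq} are therefore algebra maps, and they agree on $\Coop$ by
the definition of $\Delta$. It follows that
\[
(\Delta\otimes\id)\Delta\,p=p^{\otimes3}(D\otimes\id)D
=p^{\otimes3}(\id\otimes D)D=(\id\otimes\Delta)\Delta\,p,
\]
and we can cancel the epimorphism $p$.
\end{proof}

\subsection{Co--units and functoriality}

\begin{prop}
\label{counitprop}
The co--units of the bi--algebra $T\Coop$ are exactly the multiplicative
extensions of the co--operadic co--units of $\Coop$.
\end{prop}

\begin{proof}
If $\eps:T\Coop\to\unit$ is an algebra map, then so are $(\eps\otimes\id)D$
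and $(\id\otimes\eps)D$. Thus $\eps$ is a co--unit if and only if
\eqref{couniteq} holds. It remains to see that \eqref{couniteq} forces
$\eps$ to vanish on $\Coop(n)$ for $n\neq1$. On this summand, comparing word
lengths in the first equation gives $(\eps\otimes\id)\cg^{(n)}=0$. Comparing
arities in the second gives $(\id\otimes\eps)\cg^{(n)}=\id$. Hence
$\eps=(\eps\otimes\eps)\cg^{(n)}=0$ there.
\end{proof}

A morphism $f$ of co--operads satisfies $\cg f=(f\otimes Tf)\cg$. So $Tf$
commutes with $D$, and it preserves the co--unit if $f$ does. If $f$ is
multiplicative, it also commutes with $p$, and hence with $\Delta$. Finally,
if $\cg^{(0)}=0$, then $\cg$ lands in $\Coop\otimes\bar T\Coop$, so both
co--products restrict to $\B$. This proves all of Theorem~\ref{mainthm}
except part (3).

\subsection{Discussion}
Equation \eqref{descenteq} replaces the partition calculation in the proof
of \cite[Theorem 3.2]{GKT}. We never expand $\cg$ on an iterated product.
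The co--operad structure on $\bar T\Coop$ of \cite[Proposition 2.32]{GKT} is
not constructed, and the criterion for a co--unit no longer depends on the
analysis of one--sided co--units in \cite[\S3.3]{GKT}.

\section{Hopf structure}
\label{hopfpar}

In this section $\Coop(0)=0$. We prove one statement about quotients of
$T\Coop$, which by \eqref{descenteq} covers both cases of part (3).

\subsection{A criterion for co--nilpotence}
Let $H$ be a unital and co--unital bi--algebra. We use the notation of
\S\ref{connpar} with $g=1$.

\begin{lem}
\label{wedgelem}
If $X\subset H$ satisfies $\Delta X\subset N\otimes H+H\otimes N$, then
$X\subset N$.
\end{lem}

\begin{proof}
Since directed colimits are exact, $X$ is the union over $m$ of the
sub--objects $X\cap\Delta^{-1}(N_m\otimes H+H\otimes N_m)$. The $m$-th of
these is killed by $\pi_{2m}=(\pi_m\otimes\pi_m)\Delta$.
\end{proof}

\subsection{Quotients of the free construction}

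\begin{prop}
\label{hopfprop}
Let $q:T\Coop\to H$ be a surjective algebra map with
$\Delta q=(q\otimes q)D$. Suppose that $q(\Coop(1))$ is the union of
sub--objects $0=G_{-1}\subset G_0\subset G_1\subset\cdots$ such that
\begin{equation}
\label{unipeq}
\Delta x\in x\otimes1+G_{r-1}\otimes H\qquad\text{for }x\in G_r .
\end{equation}
Then $H$ is co--nilpotent and has a unique antipode.
\end{prop}

\begin{proof}
\emph{Words in unary letters.} Let $A_r$ be the sum of all products
$G_{r_1}\cdots G_{r_s}$ with $s\geq0$, $r_i\geq0$ and $\sum r_i\leq r$, and
let $A_{-1}=0$. Multiplying out \eqref{unipeq} gives
\[
\Delta x\in x\otimes1+A_{r-1}\otimes H\qquad\text{for }x\in A_r .
\]
Since $1\in N$, Lemma~\ref{wedgelem} and induction on $r$ give
$A_r\subset N$. Thus $A=q(T(\Coop(1)))=\bigcup_rA_r$ lies in $N$.

\emph{All words.} Let $W_n\subset H$ be the image of the words of total
arity $n$. A component $\cg_{n_1,\dots,n_k}$ has $k\leq\sum n_i$, with
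equality only if every $n_i$ is $1$. So in each term of the co--product of a
word, either the left factor has smaller total arity, or the right factor
consists of unary letters:
\[
\Delta W_n\subset\sum_{k<n}W_k\otimes H+H\otimes A .
\]
Lemma~\ref{wedgelem} and induction on $n$ give $W_n\subset N$. Hence $N=H$.

\emph{The antipode.} In the convolution algebra of $H$, with unit $e$, we
have $\id=e+\pi$. The power $\pi^{*m}$ factors through $\pi_m$. So
$s=\sum_{m\geq0}(-\pi)^{*m}$ is a finite sum on each $N_j$ and defines a map
$H\to H$. For large $j$ we have $x\in N_j$ and $\Delta x\in N_j\otimes N_j$,
and the sums telescope to $(s*\id)(x)=e(x)=(\id*s)(x)$. Thus $s$ is an
antipode. It is unique because inverses are unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}\,{\rm(3)}]
The co--unit and the composite $\B'\to\B'\otimes\B'\to\Hp\otimes\Hp$ are
algebra maps sending $|$ to the unit. They therefore factor through $\Hp$
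and make it a unital and co--unital bi--algebra. It is a quotient of
$T\Coop$, by definition in case (1) and by \eqref{descenteq} in case (2).

Let $F_r$ be the filtration \eqref{quilleneq} of $\Coop(1)$, and put
$F_{-1}=0$. For $x\in F_r$, the difference $\Delta x-x\otimes|$ lies in
$F_{r-1}\otimes\Coop(1)$. Indeed, it is zero for $r=0$, and for $r\geq1$ we
have $|\in F_{r-1}$. The images $G_r$ of the $F_r$ in $\Hp$ thus satisfy
\eqref{unipeq}, and Proposition~\ref{hopfprop} applies.
\end{proof}

\subsection{Discussion}
A co--operad with multiplication usually has no left co--operadic co--unit
\cite[\S3.3]{GKT}. In case (2) the bi--algebra $T\Coop$ therefore usually
has no co--unit, even when $\B'$ has one. This does no harm, because
Proposition~\ref{hopfprop} asks for a co--unit only on the quotient. That is
why the general case needs no separate argument.

\begin{rmk}
\label{zerormk}
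In \cite[\S2.4.5]{GKT} it is noted that arity zero may be admitted if there
is an additional grading $d\geq0$, preserved by $\cg$ and positive on
$\Coop(0)$. Our argument covers this as well. Give a letter of arity $n$ and
degree $d$ the size $n+2d\geq1$. In a term $b\otimes c_1\cdots c_k$ of
$\cg(a)$,
\[
\operatorname{size}(a)-\operatorname{size}(b)
=\sum_i(\operatorname{size}(c_i)-1).
\]
So Proposition~\ref{hopfprop} and its proof hold with size in place of
arity. The role of $\Coop(1)$ is then played by its part of degree zero.
\end{rmk}

\section{The symmetric case and a class of examples}
\label{varpar}

The proof of the theorem is complete. We now show how the same arguments
apply to the commutative versions and to the motivating examples.

\subsection{Symmetric co--operads}
Let $\Coop$ be a symmetric co--operad indexed by non--empty finite sets. For
a partition $P$ of a set $U$, the surjection $U\to P$ gives a structure map
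\[
\cg_P:\Coop(U)\to\Coop(P)\otimes\bigotimes_{b\in P}\Coop(b).
\]
Put $V=\bigoplus_{n\geq1}\Coop(n)_{\Sy_n}$, write brackets for classes in
the coinvariants, and define
\begin{equation}
\label{symeq}
\cg:V\to V\otimes SV,\qquad \cg[a]=\sum_P[\cg_P(a)] .
\end{equation}
For set operads this is the usual formula, see e.g.\ \cite{ML}. It is well
defined because, by equivariance, a relabeling of $U$ permutes the summands.
Extend it to an algebra map $D$ on $SV$.

\begin{prop}
Theorem~\ref{mainthm} holds with $V$ and $SV$ in place of $\Coop$ and
$T\Coop$. Here \eqref{couniteq} and \eqref{multeq} are read on $V$, and the
multiplication in {\rm(2)} is taken to be commutative.
\end{prop}

\begin{proof}
Both sides of \eqref{coasseq} are sums over pairs of partitions of $U$ with
$P$ refining $Q$. On the left one chooses $P$ and then groups its blocks. On
the right one chooses $Q$ and then subdivides its blocks. Corresponding
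terms agree by the co--operad axiom for $U\to P\to Q$. Beyond
\eqref{coasseq}, the proofs in \S\S\ref{bialgpar}--\ref{hopfpar} used only
the arities and lengths of the components of $\cg$ and the universal
property of the free algebra. All target algebras are now commutative, so
these proofs apply to $SV$.
\end{proof}

In particular, a co--unital symmetric co--operad with connected $\Coop(1)$
gives a commutative Hopf algebra, as in \cite[Theorem 2.76]{GKT}.

\begin{rmk}
Our formulation differs from \cite[\S2.9]{GKT} in two respects. First, we
sum over all partitions rather than choosing one surjection for each list of
fiber sizes. A single $\cg_P$ need not descend to the coinvariants. For
leaf--labeled trees and $P=\{\{1,2\},\{3\}\}$, it is non--zero on
$((1,2),3)$ and zero on $((1,3),2)$. Second, the criterion for a co--unit
has to be read on $V$, since $SV$ does not detect summands whose
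coinvariants vanish.
\end{rmk}

\subsection{Trees and simplices}

\begin{ex}
Take rooted trees with leaves, planar or leaf--labeled, in which every
vertex has at least one input. Let $\cg$ be the sum over admissible cuts.
Then $\Coop(1)$ is spanned by the ladders $\ell_r$ with $r\geq0$ vertices,
and $\Delta\ell_r=\sum_i\ell_i\otimes\ell_{r-i}$. Hence $\ell_r\in F_r$, and
we obtain the Connes--Kreimer Hopf algebras of trees with leaves.
\end{ex}

\begin{ex}
Let $X$ be a simplicial set and $\Coop(n)=\mathbb ZX_n$ for $n\geq1$. For
$x\in X_n$, let $x_I$ be the face on the vertices $I\subset\{0,\dots,n\}$.
Put
\[
\cg(x)=\sum_{I=\{0=i_0<\dots<i_k=n\}}
x_I\otimes x_{[i_0,i_1]}\cdots x_{[i_{k-1},i_k]} .
\]
Both sides of \eqref{coasseq} send $x$ to
\[
\sum_{\{0,n\}\subset I\subset J\subset\{0,\dots,n\}}
x_I\otimes\prod_r x_{J\cap[i_{r-1},i_r]}\otimes\prod_t x_{[j_{t-1},j_t]} .
\]
Sending every $1$--simplex to $1$ defines a co--unit, so $T\Coop$ is a
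unital and co--unital bi--algebra. Every $1$--simplex is group--like, and
setting all of them equal to $1$ gives a quotient bi--algebra.
Proposition~\ref{hopfprop} applies to it with $G_r=\mathbb Z\cdot1$ for
$r\geq0$, so it is a Hopf algebra.

If $X$ has a single $1$--simplex, this is Baues' co--product in the unsigned
form of \cite[\S1.3]{GKT}. If $X_n=\{0,1\}^{n+1}$, its Abelianization is
Goncharov's Hopf algebra of formal iterated integrals.
\end{ex}

\end{document}
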